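\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGammaL}{\mathrm{P\Gamma L}}
\newcommand{\PSigmaL}{\mathrm{P\Sigma L}}
\newcommand{\AGammaL}{\mathrm{A\Gamma L}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Large fixers of two-dimensional linear groups]{A short proof of the
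classification of large fixers of two-dimensional linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fixer of a transitive permutation group is a subgroup without derangements.
For primitive groups with socle $\PSL_2(q)$, Huang, Li and Xie classified the
fixers that are at least as large as a point stabiliser. We give a short proof of
their theorem, based on the geometry of the projective line. It applies to every
$q$ and uses no computer. It also recovers a case with $q=27$ that is missing
from the original list.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Consider a finite group $G$ acting faithfully and transitively on a set $\Omega$
with $|\Omega|>1$, and let $H$ be the stabiliser of a point. By Jordan's theorem
\cite{J}, some element of $G$ is a \emph{derangement}, that is, it moves every
point. We are concerned with the subgroups that avoid all such elements, and we
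use the terminology of \cite{HLX}.

\begin{definition}
A \emph{fixer} is a subgroup $K\leqs G$ containing no derangement. It is
\emph{stable} if it lies in a conjugate of $H$. A non-stable fixer of order at
least $|H|$ is \emph{large}.
\end{definition}

Any two elements of a fixer agree at some point, so a fixer of order greater than
$|H|$ violates the Erd\H{o}s--Ko--Rado bound for $G$. This cannot happen in a
$2$-transitive group \cite{MST}, but it does happen in primitive groups. For
instance, Li, Pantangi, Song and Xie \cite[Lemma 3.1]{LPSX} observed that a Borel
subgroup of $\SL_2(2^f)$ is a fixer on pairs of points of the projective line.
For $\PSL_2(p)$, the exceptional primes $11,13,23,29,31,59,61$ occur already in
work of Li, Song and Pantangi \cite{LSP}. The general result for socle
$\PSL_2(q)$ is the following theorem of Huang, Li and Xie \cite[Theorem 3]{HLX};
see \cite{X} for its analogue for Ree groups. The table is in
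Section~\ref{s:tab}.

\begin{theorem}\label{thm:main}
Let $G$ be an almost simple primitive group with socle $\PSL_2(q)$, and let $H$
be a point stabiliser. A subgroup $K\leqs G$ with $|K|\geqs|H|$ is a non-stable
fixer precisely when some $G$-conjugate of $K$ lies in one of the groups $L$ of
Table~\ref{tab:main}.
\end{theorem}

Our table contains one case that is omitted in \cite{HLX}. If $G=\PSL_2(27)$ or
$\PGL_2(27)$ and $H=A_4$ or $S_4$, respectively, then $H$ meets every class of
elements of order $3$. So a Sylow $3$-subgroup, which has order $27>|H|$, is a
large fixer. The two tables are compared in Remark~\ref{r:tab}.

The proof in \cite{HLX} treats $q\leqs61$ with \textsc{Magma}. For larger $q$ it
reduces to four cases, which are settled by a long analysis of conjugacy classes.
Along the way it invokes the main theorem of \cite{MST} and the classification of
finite groups with a cyclic maximal subgroup. Our proof needs only the classical
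subgroup structure of $\PSL_2(q)$, the list of primitive actions, and Hilbert's
Theorem 90. The savings come from three sources.
\begin{itemize}
\item[(i)] We apply Dickson's theorem to $K\cap\PSL_2(q)$ itself, instead of
passing to a maximal overgroup of $K$. The small examples are then the solutions
of a divisibility condition.
\item[(ii)] The fixed-point-free elements of $\AGammaL_1(q)$ that induce a given
field automorphism form a single conjugacy class (Lemma~\ref{l:class}). So only
one of them has to be tested, and we may choose which.
\item[(iii)] For a subfield of odd index, which is the longest case in
\cite{HLX}, we let $K$ act on the directions of affine lines and on the fibres of
the trace map. In each action a short argument gives a fixed point of $K$, and
its stabiliser is the required overgroup.
\end{itemize}

Several ingredients come from \cite{HLX}, and we reprove all of them. They are
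the four cases (a)--(d), the groups $L^{\rm I}$, $L^{\rm II}$ and $L^{\rm III}$,
the observations in Lemma~\ref{l:basic}, the use of elements of order $p^2$
(Lemmas~\ref{l:p2} and~\ref{l:four}), and the splitting of classes in
Lemma~\ref{l:delta}. The trace calculations in Lemmas~\ref{l:class}
and~\ref{l:d2} are those of \cite[Section 3]{HLX}, which builds on Shahrtash
\cite{Sh}. Studying a semilinear map through its first linear power is the idea
behind Shintani descent, which Harper \cite[Section 2.3]{Ha} applies to subfield
subgroups in general; we do not need that theory.

\subsection*{Notation}

Let $q=p^f\geqs4$ with $p$ prime, $F=\mathbb{F}_q$, $d=(2,q-1)$ and
$\Phi=\mathrm{Aut}(F)$. The groups
\[
G_0=\PSL_2(q),\qquad X=\PGL_2(q),\qquad \Gamma=\PGammaL_2(q)=X{:}\Phi
\]
act on $\PP=F\cup\{\infty\}$. We have $G_0\leqs G\leqs\Gamma$, and $G$ is normal
in $\Gamma$ since $\Gamma/G_0$ is abelian. For $J\leqs\Gamma$ put
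$J_0=J\cap G_0$. If $q$ is odd, fix $\delta\in X\setminus G_0$. An element of the
coset $X\sigma$, where $\sigma\in\Phi$, has \emph{field part} $\sigma$; this is
invariant under conjugation. The fixed field of $\sigma$ is $F^\sigma$, and
$\Tr_\sigma\colon F\to F^\sigma$ is the trace. Finally,
\[
B=\{z\mapsto az^\sigma+b : a\in F^\times,\ b\in F,\ \sigma\in\Phi\}
=\AGammaL_1(q)
\]
is the stabiliser of $\infty$ in $\Gamma$, and $Q\leqs B$ is the group of
translations. We abbreviate the map $z\mapsto az^\sigma+b$ to $az^\sigma+b$.

\section{Preliminaries}\label{s:pre}

From now on, $G$ and $H$ are as in Theorem~\ref{thm:main}.

\subsection{Subgroups and actions}

The following standard facts (see \cite[II.8]{Hu}) are used without comment. The
group $X$ is sharply $3$-transitive on $\PP$. Its elements of order $p$ form one
class; each fixes exactly one point, and its centraliser in $X$ is a conjugate of
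$Q$. Every other element of $X$ lies in a \emph{torus}. A torus is either
\emph{split} (cyclic of order $q-1$, fixing two points) or \emph{non-split}
(cyclic of order $q+1$, regular on $\PP$). Tori of the same kind are
$G_0$-conjugate, and a torus has index $2$ in its normaliser in $X$, which is
dihedral. If $q$ is odd, then no torus lies in $G_0$, and $X$ has two classes of
involutions, one inside $G_0$ and one outside.

Next we state Dickson's theorem \cite[Chapter XII]{D}. See also
\cite[II.8.27]{Hu}, and \cite[Theorem D]{F} for conjugacy in $X$.

\begin{thm}\label{t:dickson}
Every subgroup $J$ of $G_0$ satisfies one of the following:
\begin{itemize}
\item[{\rm(i)}] $J$ has a cyclic subgroup of index at most $2$;
\item[{\rm(ii)}] $p$ divides $|J|$, and $J$ fixes a point of $\PP$;
\item[{\rm(iii)}] $q$ is odd and $J\cong A_4$, $S_4$ or $A_5$;
\item[{\rm(iv)}] $J$ is $X$-conjugate to $\PSL_2(q_1)$ or $\PGL_2(q_1)$, where
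$\mathbb{F}_{q_1}\subseteq F$ and $q_1\geqs4$.
\end{itemize}
Isomorphic subgroups in {\rm(iii)} are $X$-conjugate, and if $p\nmid|J|$ then
$N_X(J)\cong S_4$, $S_4$ or $A_5$, respectively.
\end{thm}

The possibilities for $H$ are given in \cite{G} and
\cite[Tables 8.1 and 8.2]{BHR}. We need only the following necessary conditions.

\begin{thm}\label{t:max}
We have $H=N_G(H_0)$, and up to $X$-conjugacy $H$ has one of the following types.
\begin{itemize}
\item[{\rm(i)}] Type $P_1$: $H=G\cap B$.
\item[{\rm(ii)}] Type $\GL_1(q)\wr S_2$ $(\epsilon=1)$ or $\GL_1(q^2)$
$(\epsilon=-1)$: $H$ is the normaliser in $G$ of a torus of order $q-\epsilon$,
and $H_0\cong D_{2m}$ with $m=(q-\epsilon)/d\geqs3$. If $q=7$ then $G=X$.
\item[{\rm(iii)}] Type $\GL_2(q_0)$: $H_0=G_0\cap\PGL_2(q_0)$, where $q=q_0^r$,
$r$ is prime and $q_0\geqs3$. This group is $\PGL_2(q_0)$ if $r=2$, and
$\PSL_2(q_0)$ otherwise.
\item[{\rm(iv)}] Type $2^{1+2}_-.\mathrm{O}_2^-(2)$: either
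$q=p\equiv\pm3\pmod 8$ and $H_0\cong A_4$, or $q=p\equiv\pm1\pmod 8$, $G=G_0$ and
$H\cong S_4$.
\item[{\rm(v)}] Type $A_5$: $H_0\cong A_5$, where $q=p\equiv\pm1\pmod{10}$, or
$q=p^2$ and $p\equiv\pm3\pmod{10}$. Either $G=G_0$, or $G=\PSigmaL_2(p^2)$ and
$H\cong S_5$.
\end{itemize}
\end{thm}

In case (ii) we say that $H$ is of \emph{dihedral type}, and we identify $\Omega$
with the set of tori of order $q-\epsilon$. For $\epsilon=1$ this is the action
on the $2$-subsets of $\PP$.

Let $F_0=\mathbb{F}_{q_0}$ be a subfield of $F$ of prime index $r$, and let
$\tau\colon z\mapsto z^{q_0}$. The fixed point set of $\tau$ is
$\PP_0=F_0\cup\{\infty\}$, and its images under $\Gamma$ are called
\emph{sublines}. By sharp $3$-transitivity, the stabiliser of $\PP_0$ is
$\PGL_2(q_0){:}\Phi=C_\Gamma(\tau)$. Thus an element stabilises $\PP_0^g$ if and
only if it commutes with $\tau^g$. If $q$ is even or $r$ is odd, then
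$\Gamma=G_0C_\Gamma(\tau)$, and in case (iii) we identify $\Omega$ with the set
of sublines.

Under each of these identifications $\Gamma$ acts on $\Omega$. We may then speak
of fixers and derangements in $\Gamma$, and both notions are invariant under
$\Gamma$-conjugacy.

\begin{lem}\label{l:p2}
If $r=p$, then an element of order $p^2$ with field part $\tau$ stabilises no
subline.
\end{lem}

\begin{proof}
The stabiliser of $\PP_0$ in $X\la\tau\ra$ is $\PGL_2(q_0)\times\la\tau\ra$,
whose Sylow $p$-subgroups are elementary abelian.
\end{proof}

\subsection{Large fixers}

\begin{lem}\label{l:basic}
Let $K\leqs G$ be a fixer with $|K|\geqs|H|$. Then
\begin{itemize}
\item[{\rm(i)}] $K$ is intransitive on $\Omega$, so $K_0\ne G_0$;
\item[{\rm(ii)}] each element of $K_0$ is $G_0$-conjugate to an element of $H_0$;
\item[{\rm(iii)}] $|K_0|\geqs|H_0|\cdot|G:G_0K|$;
\item[{\rm(iv)}] $K$ is stable if and only if $K_0$ is $G_0$-conjugate to $H_0$.
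\end{itemize}
\end{lem}

\begin{proof}
Part (i) is Jordan's theorem. Parts (ii) and (iii) hold because $G_0$ is
transitive, so that $|H|=|H_0|\cdot|G:G_0|$. For (iv), note that $K$ is stable if
and only if $K=H^g$ for some $g\in G_0$, and that $K_0=H_0^g$ implies
$K\leqs N_G(K_0)=H^g$.
\end{proof}

\section{Fixed points of $\AGammaL_1(q)$}\label{s:affine}

The results of this section hold over every finite field. Let $\sigma\in\Phi$
have order $s$.

\begin{lem}\label{l:90}
For $x\in X\sigma$ the following are equivalent: $x^s=1$; $x$ is $X$-conjugate to
$\sigma$; $x$ fixes at least three points of $\PP$. If these hold and $x\in B$,
then $x$ is $(B\cap X)$-conjugate to $\sigma$.
\end{lem}

\begin{proof}
Suppose $x^s=1$, and lift $x$ to a $\sigma$-semilinear map $A$ of $F^2$. Then
$A^s$ is a scalar commuting with $A$, so it lies in $F^\sigma$. The norm
$F\to F^\sigma$ is surjective, so after rescaling $A$ we have $A^s=1$. By
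Hilbert's Theorem 90 for $\GL_2$ \cite[X.1, Proposition 3]{Se}, such a map fixes
a basis of $F^2$. Hence $x$ is $X$-conjugate to $\sigma$, which fixes $0$, $1$
and $\infty$.

Conversely, if $x$ fixes three points, move them to $0,1,\infty$ by an element of
$X$. Then $x$ becomes $\sigma$. If $x\in B$, this can be done without moving
$\infty$.
\end{proof}

Let $\cC_\sigma$ be the set of elements of $B$ with field part $\sigma$ that fix
no point of $F$.

\begin{lem}\label{l:class}
The set $\cC_\sigma$ is a single conjugacy class of $B$, and
$z^\sigma+b\in\cC_\sigma$ if and only if $\Tr_\sigma(b)\ne0$. If
$x\in\cC_\sigma$, then $x^s$ is a non-trivial translation.
\end{lem}

\begin{proof}
Let $x=az^\sigma+b\in\cC_\sigma$. The additive map $z\mapsto az^\sigma-z$ misses
$-b$, so it kills some $u\ne0$. The substitution $z=uw$ turns $x$ into
$w^\sigma+b/u$. It therefore suffices to consider maps $z^\sigma+b$.

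By the additive form of Hilbert's Theorem 90,
$\{v^\sigma-v:v\in F\}=\ker\Tr_\sigma$. So $z^\sigma+b$ has a fixed point in $F$
if and only if $\Tr_\sigma(b)=0$. A substitution $z=uw+v$ with $0\ne u\in
F^\sigma$ replaces $b$ by $(b+v^\sigma-v)/u$. If $\Tr_\sigma(b)\ne0$, this runs
through all elements of non-zero trace. Finally, the $s$th power of $z^\sigma+b$
is $z+\Tr_\sigma(b)$.
\end{proof}

\begin{cor}\label{c:fix}
If $J\leqs B$ and $J\cap Q=1$, then $J$ fixes a point of $F$.
\end{cor}

\begin{proof}
The normal subgroup $J\cap X$ embeds in $F^\times$, so it is cyclic. If it is
non-trivial, then it has a unique fixed point in $F$, and $J$ fixes that point.
Otherwise $J=\la x\ra$, where $x$ has the same order as its field part, and
Lemma~\ref{l:90} applies.
\end{proof}

\begin{lem}\label{l:four}
Suppose $q$ is even, $J\leqs B$ and $|J:J_0|$ is even, and let $\tau$ be the
involution in $\Phi$. If $J$ has no element of order $4$ with field part $\tau$,
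then $|J\cap Q|\leqs q^{1/2}$.
\end{lem}

\begin{proof}
Choose a $2$-element $y=az^\tau+b$ in $J$. The coset $(J\cap Q)y$ consists of
$2$-elements whose squares lie in $X$. These have order at most $4$, so they are
involutions by hypothesis. Hence $y$ centralises $J\cap Q$, which means that
$au^\tau=u$ whenever $z+u\in J$. This equation in $u$ has degree $q^{1/2}$.
\end{proof}

\section{Two-dimensional linear groups}\label{s:red}

Here we find rows 7--15 of Table~\ref{tab:main} and reduce the rest of the
theorem to four cases.

\begin{lem}\label{l:P1}
There is no large fixer when $H$ is of type $P_1$.
\end{lem}

\begin{proof}
Let $K$ be a fixer on $\Omega=\PP$ with $|K|\geqs|H|$, so that
$|G_0:K_0|\leqs q+1$. A non-split torus $S$ meets every conjugate of $K_0$
trivially, so $S_0$ is semiregular on the cosets of $K_0$ in $G_0$. Hence
$|G_0:K_0|$ is $(q+1)/d$ or $q+1$. This is prime to $p$, so we may assume
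$Q\leqs K$. As $Q$ is transitive on $F$ and $K$ is intransitive on $\PP$, the
group $K$ fixes $\infty$.
\end{proof}

\begin{lem}\label{l:delta}
Suppose $q$ is odd and $H$ is as in Theorem~\ref{t:max}{\rm(iii)--(v)}. Then
$H^\delta$ is a large fixer exactly in rows $13$--$15$ of Table~\ref{tab:main}.
If $H$ is of type $\GL_2(q^{1/2})$, then $G_0$ contains a derangement of order
$p$.
\end{lem}

\begin{proof}
If $H$ is of type $\GL_2(q_0)$ with $r$ odd, then
$\PGL_2(q_0)\leqs N_X(H_0)$ is not contained in $G_0$. If $q=p$ and
$H_0\cong A_4$, then $N_X(H_0)\cong S_4$ is not contained in $G_0$, since
$8\nmid|G_0|$. In both cases $H^\delta$ is $G_0$-conjugate to $H$.

In rows 13--15 we have $G=G_0$, $p\nmid|H|$ and $N_X(H)=H$, so $H^\delta$ is not
$G$-conjugate to $H$. Each $y\in H$ lies in a torus $S$, and $X=SG_0$. Hence
$y^\delta\in y^{G_0}$, and $H^\delta$ is a large fixer.

In the remaining cases there is an element $y\in H$ with
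\[
C_X(y)\leqs G_0\quad\text{and}\quad y^X\cap H=y^{H_0}.
\]
Indeed, if $H_0=\PGL_2(q^{1/2})$, or if $q=9$ and $H_0\cong A_5$, take $y\in H_0$
of order $p$. Otherwise $q=p^2$ and $H\cong S_5$, and we take a transposition; by
Lemma~\ref{l:90}, its centraliser in $X$ is conjugate to $\PGL_2(p)\leqs G_0$. If
$y^{\delta g}\in H$ with $g\in G_0$, then $\delta gh\in C_X(y)\leqs G_0$ for some
$h\in H_0$, which is absurd. So $y^\delta$ is a derangement.
\end{proof}

\begin{lem}\label{l:small}
Suppose $q$ is odd and $H$ is of dihedral type. The groups $L$ in rows $7$--$12$
of Table~\ref{tab:main} are fixers, and every large fixer $K$ with
$K_0\cong A_4$, $S_4$ or $A_5$ is one of them.
\end{lem}

\begin{proof}
Let $K$ be such a large fixer. In $H_0\cong D_{2m}$, every element order greater
than $2$ divides $m$. So $m$ is a multiple of $3$, $12$ or $15$, respectively.
Also $2m\leqs|K_0|$ and $q=2m+\epsilon$. The solutions are as follows.
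\[
\begin{array}{l|ccccc}
K_0 & A_4 & A_4 & S_4 & A_5 & A_5\\
m & 3 & 6 & 12 & 15 & 30\\ \hline
q\ \text{for }\epsilon=1 & 7 & 13 & 25 & 31 & 61\\
q\ \text{for }\epsilon=-1 & 5 & 11 & 23 & 29 & 59
\end{array}
\]
For each solution, we determine which subgroups $J\leqs G$ with $J_0\cong K_0$
are fixers.

Suppose $q\ne25$. Then $q$ is prime, so $J\leqs N_X(J_0)$ and $J\cong A_4$, $S_4$
or $A_5$. A point stabiliser in $X$ is the dihedral normaliser of a torus of
order $2m$, and it contains involutions both inside and outside $G_0$. Hence an
element of $X$ has a fixed point on $\Omega$ if and only if its order divides
$2m$. So $J$ is a fixer, except when $m=3$ and $J\cong S_4$. This exception does
not arise for $q=7$, because then all elements of order $4$ in $X$ lie in $G_0$.

Suppose $q=25$. After conjugating in $X$ we have $J_0\leqs\PGL_2(5)$, so
$J\leqs N_\Gamma(J_0)=J_0\times\Phi\leqs\PSigmaL_2(25)$. Each $1\ne y\in J_0$ has
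order dividing $24$ and lies in $G_0$, so it fixes exactly two points of $\PP$.
The coset $y\Phi$ centralises $y$ and therefore stabilises this pair. As $\Phi$
stabilises $\{0,\infty\}$, the group $J$ is a fixer.

Finally, if $q\in\{23,25,59,61\}$ then $|K_0|=|H_0|$, so $G=G_0K$ by
Lemma~\ref{l:basic}(iii). This gives the conditions on $G$ in the table.
\end{proof}

\begin{prop}\label{p:red}
Let $K$ be a large fixer. After replacing $K$ by a $G_0$-conjugate, either $K$ is
a group in rows $7$--$15$ of Table~\ref{tab:main}, or one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $p=2$, $H$ has type $\GL_1(q)\wr S_2$ and $K\leqs B$;
\item[{\rm(b)}] $p=2$, $q>4$, $H$ has type $\GL_1(q)\wr S_2$ and
$K_0=\SL_2(q^{1/2})$;
\item[{\rm(c)}] $H$ has type $\GL_2(q_0)$ with $r=2$, and $K\leqs B$;
\item[{\rm(d)}] $H$ has type $\GL_2(q_0)$ with $r$ odd, and $K\leqs B$.
\end{itemize}
\end{prop}

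\begin{proof}
By Lemma~\ref{l:P1}, $H$ is not of type $P_1$. So by Theorem~\ref{t:max}, if $p$
divides $|H_0|$ then
\begin{equation}\label{e:p}
\text{$H$ has type $\GL_2(q_0)$, or dihedral type with $p=2$, or type $A_5$ with
$q=9$.}
\end{equation}
We go through the four parts of Theorem~\ref{t:dickson} for $K_0$, using
Lemma~\ref{l:basic} throughout.

(i) Let $\la y\ra$ have index at most $2$ in $K_0$. We may assume $y\in H_0$, and
then $|H_0:\la y\ra|\leqs2$. So $H$ is of dihedral type and $\la y\ra$ is
characteristic in $H_0$. By maximality $H=N_G(\la y\ra)$. Hence $K_0=H_0$ and $K$
is stable, a contradiction.

(ii) Here $K_0$ fixes a unique point of $\PP$, so we may assume $K\leqs B$, and
\eqref{e:p} holds. If $q=9$ then $|K_0|\leqs36<|A_5|$. If $p=2$ and
$H_0\cong D_{2(q+1)}$, then $K_0\leqs Q$ since $(q-1,2(q+1))=1$, and again
$|K_0|<|H_0|$. This leaves (a), (c) and (d).

(iii) If $H$ is of dihedral type, apply Lemma~\ref{l:small}. Otherwise, as
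$|H_0|\leqs60$, the group $H_0$ is also one of $A_4$, $S_4$, $A_5$. Each of these
three groups has an element order that is absent from the smaller ones. So
$K_0\cong H_0$, and $K_0$ is $X$-conjugate to $H_0$.

(iv) Here \eqref{e:p} holds and $4\leqs q_1<q$, so $q\ne9$. Suppose $H$ is of
dihedral type with $p=2$. Then $q<|H_0|\leqs|K_0|<q_1^3$, so $q=q_1^2$. Now $K_0$
has an element of order $q_1+1$, which is prime to $2(q+1)$. So $\epsilon=1$ and
(b) holds.

Suppose instead that $H$ is of type $\GL_2(q_0)$. The class function
$\mathrm{tr}^2/\det$ on $X$ maps $H_0$, and hence $K_0$, into $\mathbb{F}_{q_0}$.
Its values on $\PSL_2(q_1)$ include all squares in $\mathbb{F}_{q_1}$, and these
generate that field. So $\mathbb{F}_{q_1}\subseteq\mathbb{F}_{q_0}$, and an
$X$-conjugate of $K_0$ lies in $G_0\cap\PGL_2(q_0)=H_0$. Comparing orders, it
equals $H_0$.

We are left with $K_0=H_0^x$ for some $x\in X$, and $x\notin G_0$ since $K$ is
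non-stable. Then $K\leqs N_G(H_0^x)=H^x$, so $K=H^x$ is $G_0$-conjugate to
$H^\delta$. Now apply Lemma~\ref{l:delta}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\subsection{Case (a)}

In this case and the next, $q$ is even and $\Omega$ is the set of $2$-subsets of
$\PP$.

\begin{lem}\label{l:a}
Every element of $B$ whose field part has odd order stabilises a $2$-subset of
$\PP$. A subgroup $K\leqs G\cap B$ with $|K|\geqs|H|$ is a fixer if and only if
$|K:K_0|$ is odd.
\end{lem}

\begin{proof}
Let $x\in B$ have field part $\sigma$ of odd order. If $x$ fixes $v\in F$, then
it stabilises $\{v,\infty\}$. Otherwise, as $\Tr_\sigma(1)=1$,
Lemma~\ref{l:class} shows that $x$ is conjugate to $z^\sigma+1$, which stabilises
$\{0,1\}$.

Now let $K\leqs G\cap B$ be a fixer with $|K|\geqs|H|$, and suppose $|K:K_0|$ is
even. If an element of order $4$ has field part of order $2$, then its square
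fixes only one point of $\PP$, so it stabilises no $2$-subset. By
Lemma~\ref{l:four}, $U=K\cap Q$ has order at most $q^{1/2}$. Also $U\ne1$, since
$|K_0|\geqs2(q-1)$. But $K_0/U$ acts semiregularly on $U\setminus\{1\}$, so
$|K_0|<|U|^2\leqs q$, a contradiction.
\end{proof}

\subsection{Case (b)}

\begin{lem}\label{l:b}
If $q=q_0^2>4$ is even, then every $L\leqs\Gamma$ with $L_0\cong\SL_2(q_0)$ is a
fixer on the $2$-subsets of $\PP$.
\end{lem}

\begin{proof}
By Theorem~\ref{t:dickson} we may assume $L_0=\SL_2(q_0)$. Then $L$ stabilises
$\PP_0$, which is the set of points fixed by involutions of $L_0$. Let $x\in L$
have field part of order $s$, and put $y=x^s\in L_0$.

If $y=1$, then $x$ fixes three points by Lemma~\ref{l:90}. If $y\ne1$ has odd
order, then this order divides $q_0\pm1$ and hence $q-1$. So $y$ fixes exactly
two points, and $x$ stabilises this pair. Finally, let $y$ be an involution. Then
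$s$ is odd, as otherwise $x^{s/2}$ would contradict Lemma~\ref{l:p2}. Since $x$
fixes the unique fixed point of $y$, it is conjugate into $B$, and
Lemma~\ref{l:a} applies.
\end{proof}

\subsection{Case (c)}

Here $q=q_0^2$ with $q_0\geqs3$, and $H_0=\PGL_2(q_0)$. Define
\[
C=\{a\in F^\times:a^{q_0+1}=1\},\qquad E=\{az+b:a\in C,\ b\in F\},
\]
and note that $E$ is normal in $B$.

\begin{lem}\label{l:c}
If $K\leqs G\cap B$ is a large fixer, then $q$ is even, $|G:G_0|$ is odd and
$K_0=E$. Conversely, if $q$ is even and $|G:G_0|$ is odd, then every
$L\leqs G\cap B$ with $L_0=E$ is a fixer.
\end{lem}

\begin{proof}
The coefficients $a$ of the maps $az+b\in K_0$ form a cyclic group. Its order $c$
is an element order of $K_0$ and is prime to $p$, so it divides $q_0-1$ or
$q_0+1$. In the first case $|K_0|\leqs q_0^2(q_0-1)<|H_0|$. Hence $K_0\leqs E$.
Since $|E|=q_0^2(q_0+1)<2|H_0|$, Lemma~\ref{l:basic}(iii) gives $K_0=E$ and
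$G=G_0K$. In particular $Q\leqs K$. So $q$ is even by Lemma~\ref{l:delta}, and
$|G:G_0|=|K:K_0|$ is odd by Lemmas~\ref{l:p2} and~\ref{l:four}.

For the converse, write $L=E\la x\ra$. As $q$ is even,
$F^\times=C\times F_0^\times$, so we may choose $x=az^\psi$ with
$a\in F_0^\times$. Then $x^{|\psi|}$ is multiplication by an element of
$F_0^\times$ and lies in $E$, so it is trivial. By Lemma~\ref{l:90} we may
therefore assume $L=E\la\psi\ra$.

Let $y=az^\sigma+b\in L$, so $a\in C$ and $|\sigma|$ is odd. If
$y\in\cC_\sigma$, then $y$ is conjugate to $z^\sigma+1$, which stabilises
$\PP_0$. Otherwise $y$ is conjugate to $az^\sigma$, which stabilises $C$. Now $C$
is the fixed point set of the involution $z\mapsto z^{-q_0}$ in $X\tau$, so it is
a subline by Lemma~\ref{l:90}.
\end{proof}

\subsection{Case (d)}

Here $q=q_0^r$ with $r$ an odd prime, and $\Omega$ is the set of sublines. The
stabiliser of $\PP_0$ is transitive on $\PP_0$, so the sublines through $\infty$
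form a single $B$-orbit. With $\infty$ removed, they are the \emph{affine lines}
$uF_0+v$, where $u\ne0$. We call $uF_0$ the \emph{direction} of such a line.
Define
\begin{equation}\label{e:L}
\begin{aligned}
\Lambda^{\rm I}&=\{az^\sigma+b\in B: a\in F_0^\times\},\\
\Lambda^{\rm II}&=\{az^\sigma+b\in\Lambda^{\rm I}: p\nmid|\sigma|\},\\
\Lambda^{\rm III}&=\{az^\sigma+b\in\Lambda^{\rm I}:\Tr_\tau(b)=0\},
\end{aligned}
\end{equation}
and let $L^{\rm I}$, $L^{\rm II}$, $L^{\rm III}$ be the intersections of these
groups with $G$. The group $N=\{az^\sigma:a\in F_0^\times,\ \sigma\in\Phi\}$
normalises all three, and $\Gamma=G_0N$ since $r$ is odd. So a subgroup of $G$
that is $\Gamma$-conjugate into one of the groups $\Lambda$ is $G_0$-conjugate
into the corresponding $L$, and we may work in $\Gamma$.

\begin{lem}\label{l:d1}
Every fixer $K\leqs B$ is $B$-conjugate to a subgroup of $\Lambda^{\rm I}$.
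\end{lem}

\begin{proof}
First we show that each $x\in K$ stabilises an affine line. If $x$ fixes three
points of $\PP$, then it is $B$-conjugate to its field part, which stabilises
$F_0$. Otherwise, take a subline $\PP_0^g$ stabilised by $x$. Then $\tau^g$
commutes with $x$, so it permutes the at most two fixed points of $x$. Having odd
order, $\tau^g$ fixes them. Hence $\infty\in\PP_0^g$, as required.

So each element of $K$ fixes a direction. A map $az+b$ that fixes one direction
has $a\in F_0$, and so fixes them all. Thus $K$ acts on the directions through
its cyclic quotient $K/(K\cap X)$, and a direction fixed by a generator is fixed
by $K$. Finally, $B$ is transitive on directions, and $\Lambda^{\rm I}$ is the
stabiliser of the direction $F_0$.
\end{proof}

\begin{lem}\label{l:d2}
If $r\ne p$, then $\Lambda^{\rm I}$ is a fixer. If $r=p$, then a subgroup of
$\Lambda^{\rm I}$ is a fixer if and only if it is disjoint from $\cC_\tau$.
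\end{lem}

\begin{proof}
If $r=p$, then the elements of $\cC_\tau$ have order $p^2$, so they are
derangements by Lemma~\ref{l:p2}. Conversely, let $x\in\Lambda^{\rm I}$ be a
derangement, with field part $\sigma$ of order $s$. It suffices to show that
$r=p$ and that a power of $x$ lies in $\cC_\tau$.

If $x$ fixed $v\in F$, it would stabilise $F_0+v$. So $x\in\cC_\sigma$, and this
class consists of derangements. But $z^\sigma+b$ stabilises $\PP_0$ for all
$b\in F_0$. Hence $\Tr_\sigma$ vanishes on $F_0$, by Lemma~\ref{l:class}. Being
$F^\sigma$-linear, it vanishes on the field $F^\sigma F_0$, which is therefore a
proper subfield of $F$. As $r$ is prime, $F^\sigma\subseteq F_0$. The restriction
of $\Tr_\sigma$ to $F_0$ is now $r\,\Tr_{F_0/F^\sigma}$, so $r=p$. Moreover
$\tau=\sigma^{js/p}$ for some $j$ prime to $p$. The $p$th power of $x^{js/p}$ is
the non-trivial translation $(x^s)^j$, so $x^{js/p}\in\cC_\tau$.
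\end{proof}

\begin{lem}\label{l:d3}
Suppose $r=p$. Then $\Lambda^{\rm II}$ and $\Lambda^{\rm III}$ are fixers. A
fixer $K\leqs\Lambda^{\rm I}$ lies in $\Lambda^{\rm II}$ if $p\nmid|K:K_0|$, and
is $Q$-conjugate into $\Lambda^{\rm III}$ otherwise.
\end{lem}

\begin{proof}
For $a\in F_0^\times$, the $n$th power of $az^\tau+b$ has leading coefficient
$a^n$. So a $p$-element of $\Lambda^{\rm I}$ with field part $\tau$ has $a=1$. In
particular,
\[
\cC_\tau\cap\Lambda^{\rm I}=\{z^\tau+b:\Tr_\tau(b)\ne0\}.
\]
This set misses $\Lambda^{\rm II}$ and $\Lambda^{\rm III}$, so both are fixers by
Lemma~\ref{l:d2}.

If $p\nmid|K:K_0|$, then $K\leqs\Lambda^{\rm II}$ by definition. Otherwise, as
$p$ is odd, $K$ contains a $p$-element $y$ with field part $\tau$. Then
$y=z^\tau+c$, and $\Tr_\tau(c)=0$ since $K$ is a fixer. The action of
$\Lambda^{\rm I}$ on the fibres of $\Tr_\tau\colon F\to F_0$ gives a homomorphism
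\[
\pi\colon\Lambda^{\rm I}\to\AGammaL_1(q_0),\qquad
az^\sigma+b\ \longmapsto\ az^\sigma+\Tr_\tau(b),
\]
with $y\in\ker\pi$. In this action $Q$ is transitive and $\Lambda^{\rm III}$ is
the stabiliser of $0$. So it is enough to show that $\pi(K)$ fixes a point of
$F_0$.

If it does not, then by Corollary~\ref{c:fix} some $x\in K$ maps to a non-trivial
translation. The field part of $x$ lies in $\la\tau\ra$, and after multiplying
$x$ by a power of $y$ we may assume that it is $\tau$. Then $x=z^\tau+b$ with
$\Tr_\tau(b)\ne0$. So $x\in\cC_\tau$, contrary to Lemma~\ref{l:d2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be a large fixer. By Proposition~\ref{p:red}, we may assume that one of
(a)--(d) holds. Case (a) gives row 5 by Lemma~\ref{l:a}, case (b) is row 6, and
case (c) gives row 4 by Lemma~\ref{l:c}. In case (d), Lemmas~\ref{l:d1}
and~\ref{l:d3} place a $G$-conjugate of $K$ in $L^{\rm I}$, and in $L^{\rm II}$
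or $L^{\rm III}$ if $r=p$. The further conditions in rows 2 and 3 exclude only
groups that are too small to contain $K$. Indeed, $|L^{\rm II}|/|H|=27/36$ if
$q=27$ and $G\not\leqs X$, while $|L^{\rm III}|/|H|=q_0/(q_0+1)$ if $r=p=3$.

Conversely, every $L$ in the table is a fixer. For rows 1--3 this is
Lemmas~\ref{l:d2} and~\ref{l:d3}. In rows 4 and 5, $L$ normalises a Sylow
$2$-subgroup of $G_0$, so it is conjugate into $B$, and Lemmas~\ref{l:c}
and~\ref{l:a} apply. Rows 6--15 are covered by Lemmas~\ref{l:b}, \ref{l:small}
and~\ref{l:delta}.

It remains to show that a subgroup $K\leqs L$ with $|K|\geqs|H|$ is non-stable.
If it were stable, it would be a point stabiliser, and then $K=L$ by maximality.
But in rows 1--5 the group $L_0$ fixes a point of $\PP$ and $H_0$ does not. In
rows 6--12 the group $H_0$ is dihedral and $L_0$ is not. In rows 13--15, $L$ is
non-stable by Lemma~\ref{l:delta}.
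\end{proof}

\section{The table}\label{s:tab}

In rows 1--3 of Table~\ref{tab:main}, the groups $L$ are those defined after
\eqref{e:L}; they coincide with the groups of the same name in \cite{HLX}. In
rows 4--12, $L$ is any subgroup of $G$ for which $L_0$ has the displayed
structure and the conditions hold. In rows 13--15, $L=H^\delta$.

\begin{table}[ht]
\small
\[
\begin{array}{rlll}\hline
&\text{Type of }H&L_0&\text{Conditions}\\ \hline
1&\GL_2(q_0)&C_p^f{:}C_{(q_0-1)/d}&
  \text{$q=q_0^r$, $r$ odd, $r\ne p$, $L=L^{\rm I}$}\\
2&&C_p^f{:}C_{(q_0-1)/2}&
  \text{$q=q_0^p$, $p$ odd, $L=L^{\rm II}$; $G\leqs\PGL_2(q)$ if $q=27$}\\
3&&C_p^{f-f/p}{:}C_{(q_0-1)/2}&\text{$q=q_0^p$, $p>3$, $L=L^{\rm III}$}\\
4&&C_2^f{:}C_{q_0+1}&\text{$q=q_0^2$, $p=2$, $|G:G_0|$ odd}\\
5&\GL_1(q)\wr S_2&C_2^f{:}C_{q-1}&\text{$p=2$, $|L:L_0|$ odd}\\
6&&\SL_2(q^{1/2})&\text{$p=2$, $f$ even, $q>4$}\\
7&&A_4&\text{$q=13$, or $G=\PGL_2(7)$}\\
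8&&S_4&\text{$q=25$, $G\leqs\PSigmaL_2(25)$}\\
9&&A_5&\text{$q=31$, or $G=\PSL_2(61)$}\\
10&\GL_1(q^2)&A_4&\text{$q=11$, or $q=5$ and $L=L_0$}\\
11&&S_4&G=\PSL_2(23)\\
12&&A_5&\text{$q=29$, or $G=\PSL_2(59)$}\\
13&2^{1+2}_-.\mathrm{O}_2^-(2)&S_4&G=G_0,\ q=p\equiv\pm1\ (\mathrm{mod}\ 8)\\
14&A_5&A_5&G=G_0,\ q=p\equiv\pm1\ (\mathrm{mod}\ 10)\\
15&&A_5&G=G_0,\ q=p^2,\ p\equiv\pm3\ (\mathrm{mod}\ 10),\ p\ne3\\ \hline
\end{array}
\]
\caption{The groups $L$ in Theorem~\ref{thm:main}}\label{tab:main}
\end{table}

\begin{rem}\label{r:tab}
The rows correspond, in order, to those of \cite[Table 3]{HLX}, with the
following differences.
\begin{itemize}
\item[(i)] Row 2 of \cite{HLX} excludes $q=27$ altogether. As noted in
Section~\ref{s:intro}, the groups $\PSL_2(27)$ and $\PGL_2(27)$ must be allowed.
\item[(ii)] In row 6 we make the condition $q>4$ explicit, since for $q=4$ the
subgroup $\SL_2(2)$ is conjugate to $H_0$.
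\item[(iii)] Row 9 of \cite{HLX} also lists $q=16$, which is an instance of
row 6. Our row 10 allows $G=\PGL_2(5)$, which appears in \cite{HLX} as
$\PSigmaL_2(4)$ in row 5.
\item[(iv)] In \cite{HLX}, rows 2 and 3 are separated according to whether $p$
divides $|K:K_0|$. This refinement is contained in Lemma~\ref{l:d3}.
\end{itemize}
\end{rem}

\end{document}
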